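# Geodesics on maps and the diagrams of topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological recursion writes the generating function of maps of genus $g$ as a sum over trivalent diagrams, each weighted by an iterated residue. We determine what a single diagram counts.

We first prove that the lengths of shortest closed curves on an arbitrary map satisfy a Mirzakhani–McShane identity with finitely many terms. This identity defines a canonical random decomposition of the map along closed geodesics. We then prove that the weight of each Eynard–Orantin diagram is the generating function of maps whose decomposition follows that diagram. This holds in every genus and for arbitrary face weights.

The link between the two is a rigidity theorem: any recursion for maps that removes one pair of pants at a time has the Eynard–Orantin kernel. As an application, we express the spectral curve in terms of geodesics on planar maps with three boundaries.

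## 1 Introduction

Maps, which are surfaces glued from polygons, have been counted for sixty years by two kinds of methods. The first starts from Tutte's equations, or equivalently the loop equations of a matrix integral. Eynard [E] solved them in all genera by taking residues on the spectral curve. Eynard and Orantin [EO] made this solution into a construction valid for any curve, whose output is a finite sum over trivalent diagrams. The second method, due to Schaeffer [Sc], is bijective and uses geodesic distances.

Eynard and Orantin observed that their diagrams have the shape of pants decompositions [EO, §4.7]. In their conclusion they asked for the combinatorics behind the diagrams, and suggested a relation with Schaeffer's method. The difficulty is that a diagram is defined by residues, and no set of maps is visibly attached to it.

A geodesic interpretation is known in two neighbouring situations.

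- For hyperbolic surfaces, Mirzakhani [Mi] generalized McShane's identity [Mc] and integrated it. The resulting recursion is a topological recursion [EO2]. Andersen, Borot and Orantin [ABO] made this mechanism into a general theory.
- For ribbon graphs without inner faces, the analogous identity was proved in [ABCGLW]. It gives Norbury's recursion [No].

In both cases a pair of pants is determined by its three boundary lengths. With inner faces this is no longer true: there are infinitely many pairs of pants with given boundary lengths, and shortest curves are not unique.

For maps with inner faces, the closest work is that of Bouttier, Guitter and Miermont. They enumerated pairs of pants bijectively [BGM1], and showed that the full correlation functions count maps with geodesic boundaries [BGM2]. In the hyperbolic analogue, Budd and Zonneveld [BZ] derived a recursion of Mirzakhani's type by algebraic means. One can also remove a pair of pants by repeating Tutte's edge deletion until the topology changes, but the result depends on an order of deletion and is not geodesic. To our knowledge, no geodesic interpretation of the individual diagrams was known.

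In this article we give one. Our decomposition is defined from the lengths of shortest closed curves, with no reference to the face weights or the spectral curve.

The result has two limits. It concerns the one-cut curve of the one-matrix model, with arbitrary potential. And it is not a bijective proof of the recursion: the recursion is an input, and what we prove is its term-by-term refinement.

## 2 Main results of this article

### 2.1 Definitions

Consider a map $H$ on a surface $\Sigma$ with boundaries $\partial_1,\dots,\partial_n$. Write $|\gamma|$ for the least length of a closed curve freely homotopic to $\gamma$.

Let $P$ be an isotopy class of embedded pairs of pants with non-contractible cuffs, one of which is $\partial_1$. A cuff is *inner* if it is not a boundary of $\Sigma$. Let $\alpha$ be an inner cuff. Choose standard generators $c,a$ of $\pi_1(P)$ going around $\partial_1$ and $\alpha$, so that $ca$ goes around the third cuff. The **shadow** of $\alpha$ and the **gap** of $P$ are

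$$
\sigma_P(\alpha)=\frac12\lim_{k\to\infty}\Big|\,|c^{2k}a^{-2k}|-|c^{2k}a^{2k}|\,\Big|,
\qquad
D_P=|\partial_1|-\sum_{\alpha\ \mathrm{inner}}\sigma_P(\alpha).
\tag{2.1}
$$

The use of cross-ratios as gaps comes from Labourie and McShane [LM]. Their expression by lengths of closed curves is due to Otal [Ot], in negative curvature.

### 2.2 Main properties

**Theorem 4.2, Mirzakhani–McShane identity.** On every map that is not a pair of pants, the gaps are non-negative half-integers, and

$$\sum_P D_P=|\partial_1|.$$

We can therefore choose $P$ with probability $D_P/|\partial_1|$, cut it off along shortest curves, and repeat. The successive cuts form an Eynard–Orantin diagram.

**Theorem 6.1, Rigidity.** The generating functions of maps satisfy only one recursion of Mirzakhani's form with locally finite kernels.

**Theorem 7.1, Gap formula.** The generating function of pairs of pants, weighted by their gap, is the Eynard–Orantin kernel.

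**Theorem 7.2, Diagrams.** The weight of a diagram $G$ is the generating function of maps, each counted with the probability that its decomposition follows $G$.

### 2.3 An application

The gap formula can be inverted, so the spectral curve can be read from geodesics. For quadrangulations we obtain a closed formula. In it, the double points of the spectral curve give the decay rate of the gap (Section 8).

## 3 Maps and topological recursion, reminder and notations

| Notation | Meaning |
|---|---|
| $H$, $w(H)$ | a map and its weight |
| $t_k$ | weight of an inner face of degree $k$ |
| $T_{g,n}$, $V_{g,n}$ | generating function of tight maps, and its normalization |
| $R$, $S$, $M(z)$ | data of the spectral curve |
| $m_\delta$ | coefficients of $1/M(z)$ |
| $\mathcal B$, $\mathcal C$ | kernels of the recursion |
| $\sigma_P$, $D_P$ | shadow and gap |

### 3.1 Maps

Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $n\ge1$ labelled boundary components. We assume that it is *stable*, meaning $2g-2+n>0$.

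We draw maps in dual form, as Feynman graphs. A **map** is a finite graph $H\subset\Sigma$ such that:

- each end of an edge lies at an interior vertex or on $\partial\Sigma$;
- every region of $\Sigma\setminus H$ is a disc.

The ends on $\partial\Sigma$ are called *legs*. They divide $\partial\Sigma$ into *segments*. An interior vertex of degree $k$ is an inner face of the polygonal surface dual to $H$.

Maps are considered up to orientation-preserving homeomorphisms that respect the labels. We fix a bound $d$ on the degrees and set

$$w(H)=\frac1{|\mathrm{Aut}\,H|}\prod_v t_{\deg v}.$$

Generating functions lie in $\mathcal A=\mathbb Q[[t_1,\dots,t_d]]$.

Curves are transverse to $H$ and avoid its vertices. The **length** of a curve is its number of crossings with $H$. This is the usual length of a walk on the polygonal surface. A closed curve is *shortest* if its length is minimal in its free homotopy class. A non-contractible curve has length at least 1.

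Let $\ell_i$ be the number of legs on $\partial_i$. The map is **tight** if $\ell_i=|\partial_i|$ for all $i$. We write $T_{g,n}(\ell_1,\dots,\ell_n)$ for the generating function of tight maps.

### 3.2 Spectral curve

Let $U(x)=x^2/2-\sum_k t_kx^k/k$. Define $R=1+O(t)$, $S=O(t)$ and $u_k$ by

$$
x(z)=S+\sqrt R\,(z+z^{-1}),\qquad U'(x(z))=\sum_{k\ge1}u_k(z^k+z^{-k}),\qquad u_1=R^{-1/2}.
$$

The spectral curve is given by $x(z)$ and $y(z)=\sum_k u_kz^{-k}$. Put

$$
M(z)=\sqrt R\,\sum_{k\ge1}u_k\,\frac{z^k-z^{-k}}{z-z^{-1}},\qquad
\frac1{M(z)}=\sum_{\delta\in\mathbb Z}m_\delta z^\delta .
$$

Since $M=1+O(t)$, the series $1/M$ is a symmetric Laurent polynomial at each order in $t$.

Starting from $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$, topological recursion defines

$$
\omega_{g,n}(z_1,J)=\sum_{\pm}\operatorname*{Res}_{z\to\pm1}\mathcal K(z_1,z)\Big[\omega_{g-1,n+1}(z,z^{-1},J)+{\sum}'\,\omega_{h,1+|I|}(z,I)\,\omega_{g-h,1+|J\setminus I|}(z^{-1},J\setminus I)\Big].
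\tag{3.1}
$$

The primed sum runs over $h$ and $I\subset J$, and omits factors of type $(0,1)$. The kernel is

$$
\mathcal K(z_1,z)=\frac{\frac12\int_{1/z}^{z}\omega_{0,2}(z_1,\cdot)}{(y(z)-y(z^{-1}))\,dx(z)}
=-\frac{z\,dz_1}{2M(z)(z-z^{-1})^2\,dz}\sum_{\ell\ge1}\frac{z^\ell-z^{-\ell}}{z_1^{\ell+1}} .
\tag{3.2}
$$

We use two known results, both for stable $(g,n)$.

**(K1)** [E, EO] In the formal integral over $N\times N$ Hermitian matrices with weight $e^{-N\operatorname{Tr}U(X)}$, the form $\omega_{g,n}$ is the coefficient of $N^{2-2g-n}$ in the joint cumulant of the $\operatorname{Tr}\frac{dx(z_i)}{x(z_i)-X}$. It has poles only at $z_i=\pm1$, and it changes sign under $z_i\to1/z_i$.

**(K2)** [BGM2] For $|z_i|>1$,

$$
\omega_{g,n}=\sum_{\ell_i\ge1}V_{g,n}(\ell_1,\dots,\ell_n)\prod_i\frac{\ell_i\,dz_i}{z_i^{\ell_i+1}},
\qquad V_{g,n}=R^{-\frac12\sum\ell_i}\,T_{g,n}.
\tag{3.3}
$$

### 3.3 Diagrams

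Expanding (3.1) completely writes $\omega_{g,n}$ as a sum of terms $\omega_G$. These are the weights of the diagrams $G$ of [EO, §4.5]. The variable $z_1$ is the *root*, and the other variables are *leaves*.

There are two diagrams of type $(0,3)$, one for each order of the leaves, and one diagram of type $(1,1)$. Every other diagram has one of the following forms.

- **(a)** A leaf $j$ and a diagram $G'$ of type $(g,n-1)$, in either left–right order.
- **(b)** A diagram $G'$ of type $(g-1,n+1)$, attached by its root on the left and by one leaf on the right.
- **(c)** An ordered pair $G',G''$ of diagrams of stable types.

Let $\langle u\rangle=u$ if $u$ is a positive even integer, and $\langle u\rangle=0$ otherwise. Define

$$
\boxed{\;
\begin{aligned}
\varphi(u)&=\sum_\delta m_\delta\,\langle u+\delta\rangle,\\
\mathcal C(\ell,p,q)&=\varphi(\ell-p-q)-\varphi(-\ell-p-q),\\
\mathcal B(\ell,\ell',q)&=\tfrac12\big[\mathcal C(\ell,\ell',q)+\mathcal C(\ell,-\ell',q)\big].
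\end{aligned}\;}
\tag{3.4}
$$

From now on the length arguments of the kernels are positive integers. The kernels are **locally finite** in the following sense. Fix $\ell$, $\ell'$ and a monomial in $t$. Then its coefficient in $\mathcal C(\ell,p,q)$ vanishes for all but finitely many $(p,q)$, and its coefficient in $\mathcal B(\ell,\ell',q)$ for all but finitely many $q$.

**Lemma 3.1.** *Each $\omega_G$ has an expansion of the form (3.3), with coefficients $V_G$. In type $(0,3)$ we have $V_G=\frac12V_{0,3}$, and in type $(1,1)$ we have $V_G=V_{1,1}$. Otherwise, with $L=(\ell_2,\dots,\ell_n)$,*

$$
\ell_1V_G(\ell_1,L)=
\begin{cases}
\frac12\sum_q q\,\mathcal B(\ell_1,\ell_j,q)\,V_{G'}(q,L\setminus\ell_j)&\text{(a)},\\[2pt]
\frac12\sum_{p,q}pq\,\mathcal C(\ell_1,p,q)\,V_{G'}(p,q,L)&\text{(b)},\\[2pt]
\frac12\sum_{p,q}pq\,\mathcal C(\ell_1,p,q)\,V_{G'}(p,L')\,V_{G''}(q,L'')&\text{(c)},
\end{cases}
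\tag{3.5}
$$

*where $L'$ and $L''$ are the lengths on the leaves of $G'$ and $G''$.*

**Proof.** We show at the same time, by induction, that $\omega_G$ has poles only at $\pm1$ and changes sign under each $z_i\to1/z_i$.

The kernel $\mathcal K$ is invariant under $z\to1/z$. So exchanging left and right in a term of (3.1) does not change its residues. Together with (K1), this settles the two initial types. It also lets us replace a term of form (a) by the average of its two orders.

For $1<|z|<|z_j|$, the bracket in (3.1) then becomes

$$
-\frac12\sum_{q,\ell'}q\,V_{G'}\,z^{-q}(z^{\ell'}+z^{-\ell'})\,\frac{\ell'\,dz_j}{z_j^{\ell'+1}}\,\frac{dz^2}{z^2}
\quad\text{in case (a)},
$$

$$
-\sum_{p,q}pq\,V_{G'}\,z^{-p-q}\,\frac{dz^2}{z^2}
\quad\text{in case (b)}.
$$

Case (c) is the same as (b), with $V_{G'}V_{G''}$ in place of $V_{G'}$. We have omitted the factors carrying the other leaves.

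In each case the integrand is invariant under $z\to1/z$. The sum of its residues at $\pm1$ is therefore $2\cdot\frac1{2\pi i}\oint_{|z|=1+\epsilon}$. On this circle,

$$(z-z^{-1})^{-2}=\tfrac12\sum_u\langle u\rangle z^{-u}.$$

Inserting (3.2) and taking the constant term in $z$ gives (3.5).

The residues have poles only at $z_i=\pm1$. They change sign under $z_1\to1/z_1$ because $\mathcal K$ does. In case (a) they change sign under $z_j\to1/z_j$ because $\omega_{0,2}(z,z_j)-\omega_{0,2}(z^{-1},z_j)$ does. For the other variables this is the induction hypothesis. $\square$

Summing over diagrams gives, for $2g-2+n\ge2$,

$$
\begin{aligned}
\ell_1V_{g,n}(\ell_1,L)={}&\sum_{j=2}^n\sum_q q\,\mathcal B(\ell_1,\ell_j,q)\,V_{g,n-1}(q,L\setminus\ell_j)\\
&+\frac12\sum_{p,q}pq\,\mathcal C(\ell_1,p,q)\Big[V_{g-1,n+1}(p,q,L)+\sum_{\mathrm{stable}}V_{h,1+|L'|}(p,L')\,V_{g-h,1+|L''|}(q,L'')\Big].
\end{aligned}
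\tag{3.6}
$$

## 4 The Mirzakhani–McShane identity for maps

### 4.1 Walls

We use the following theorem of de Graaf and Schrijver [dGS].

> Let $E$ be a graph embedded in a closed surface, with all degrees even. Its edges can be partitioned into closed curves $C_1,\dots,C_r$ with the following property. For every closed curve $\gamma$, the least number of crossings of $E$ with a curve homotopic to $\gamma$ and avoiding the vertices is $\sum_j i(C_j,\gamma)$. Here $i$ is the geometric intersection number.

Let $\widehat\Sigma$ be the double of $\Sigma$. Let $E$ be the union of $H$ and its mirror image, with each edge replaced by two parallel edges. A vertex is first added on any closed loop that has none.

For a curve $\gamma$ in $\Sigma$, the least crossing number with $E$ is $2|\gamma|$. Indeed, we may assume that a competing curve crosses parallel edges in pairs. We can then fold it back into $\Sigma$ without changing its number of crossings.

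Give $\Sigma$ an auxiliary hyperbolic metric with geodesic boundary, and extend it to $\widehat\Sigma$. The **walls** are the closed geodesics homotopic to the non-contractible $C_j$, counted with multiplicity. Thus

$$
2|\gamma|=i(\text{walls},\gamma).
\tag{4.1}
$$

In particular $|\gamma^k|=k|\gamma|$ for $k\ge1$. The walls involve choices, but the quantities (2.1) do not.

### 4.2 Shadows

**Lemma 4.1.** *The limit in (2.1) exists. The number $2\sigma_P(\alpha)$ is the number of lifts of walls to the hyperbolic plane that cross both the axis of $c$ and the axis of $a$. This also holds if $\alpha$ is a boundary of $\Sigma$.*

**Proof.** Discard the walls that coincide with a cuff of $P$, since they do not cross any geodesic inside $P$. Choose points $u$ and $v$ on the two axes, lying on no remaining lift. Let $\nu(x,x')$ be the number of lifts separating $x$ from $x'$.

Let $\varepsilon=\pm1$. The segments $[c^{-k}u,a^{\varepsilon k}v]$ and $[a^{-\varepsilon k}v,c^ku]$ project to a closed broken geodesic in the class of $c^{2k}a^{2\varepsilon k}$. As $k\to\infty$, the segments become long and tangent to the axes at their ends. Hence the closed geodesic of this class passes within distance $o(1)$ of the two corners. For large $k$, (4.1) gives

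$$
2|c^{2k}a^{2\varepsilon k}|=\nu(c^{-k}u,a^{\varepsilon k}v)+\nu(a^{-\varepsilon k}v,c^ku).
$$

The points $c^{\pm k}u$ and $a^{\pm k}v$ are the vertices of a convex quadrilateral with two sides on the axes. For one value of $\varepsilon$, the right-hand side counts crossings with the two diagonals. For the other, it counts crossings with the two sides that are not on the axes.

A line contributes 2 to the difference if it crosses both sides lying on the axes, and 0 otherwise. Only finitely many lifts cross both axes, because they all meet a fixed compact set. For large $k$, all of them are counted. $\square$

### 4.3 The identity

We recall the following facts from [Mi, §4]. For $x\in\partial_1$, follow the geodesic orthogonal to $\partial_1$ at $x$. Suppose it meets itself or $\partial\Sigma$, and stop it at the first such point. A regular neighbourhood of this arc and of the boundaries it touches is a pair of pants $P_x$.

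Conversely, fix $P$. For each inner cuff, the orthogonal projection of the axis of $a$ onto the axis of $c$ maps injectively to an interval of $\partial_1$. When there are two inner cuffs, the two intervals are disjoint. The set of $x$ with $P_x=P$ is the complement of the closures of these intervals.

**Theorem 4.2.** *Let $H$ be any map of stable type $(g,n)\ne(0,3)$. Then $D_P\in\frac12\mathbb Z_{\ge0}$ for all $P$, and*

$$\boxed{\;\sum_PD_P=|\partial_1|.\;}$$

**Proof.** The walls that cross $\partial\Sigma$ meet $\Sigma$ in finitely many arcs. By (4.1), these arcs have $2|\partial_1|$ ends on $\partial_1$.

Slide each arc to the geodesic in its homotopy class that is orthogonal to the boundary. This does not change which lifts of inner cuffs it crosses.

Each of these geodesics reaches $\partial\Sigma$, so $P_x$ is defined for each end $x\in\partial_1$. By Lemma 4.1, exactly $2\sigma_P(\alpha)$ of the ends lie in the interval associated with $\alpha$. Therefore

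$$2D_P=\#\{\text{ends }x\in\partial_1:\ P_x=P\}.$$

Summing over $P$ gives the identity. $\square$

## 5 Cutting along geodesics

To sum Theorem 4.2 over maps, we must cut along the inner cuffs of $P$. Shortest curves are not unique, and two cuffs may compete for the same faces. We show that a positive gap removes this ambiguity. The proofs of the next three statements are in Appendix A.

**Lemma 5.1.** *Suppose disjoint simple closed curves cut $H$ into tight maps of stable types. Then $|\gamma|$ is the same in $H$ as in any piece containing $\gamma$. In particular, $H$ is tight and the cutting curves are shortest.*

Let $K$ be a tight map on a pair of pants. Declare one or both of the cuffs other than $\partial_1$ to be inner, and define $D(K)$ by (2.1).

We call $K$ **strict** if its inner cuffs have the following property. Every simple closed curve in $K$ that is homotopic to an inner cuff and has the same length bounds, together with that cuff, an annulus containing no vertex.

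**Lemma 5.2.** *If $D(K)>0$, then each region of $K$ contains at most one segment of the inner cuffs, and no edge joins two legs on inner cuffs.*

A **cutting system** for $P$ is a family of disjoint simple shortest curves representing its inner cuffs. We consider it up to isotopy through curves transverse to $H$.

**Proposition 5.3.** *Let $H$ be tight, with $2g-2+n\ge2$, and suppose $D_P>0$. There is a unique cutting system for which the pair of pants $K$ is strict, and $D(K)=D_P$.*

*Cutting gives a bijection between such pairs $(H,P)$ and triples consisting of:*

- *a strict pair of pants $K$ with $D(K)>0$;*
- *a tight map $H'$, with one or two stable components;*
- *a cyclic matching of the legs along each inner cuff.*

Define

$$
\mathcal B^{\rm geo}(\ell,\ell',q)=R^{\frac{q-\ell-\ell'}2}\sum_Kw(K)D(K),
\qquad
\mathcal C^{\rm geo}(\ell,p,q)=R^{\frac{p+q-\ell}2}\sum_Kw(K)D(K).
\tag{5.1}
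$$

The sums run over strict pairs of pants with the indicated boundary lengths. In the first sum only the cuff of length $q$ is inner. In the second, the cuffs of lengths $p$ and $q$ are both inner.

**Corollary 5.4.** *These kernels are locally finite, and (3.6) holds with $\mathcal B^{\rm geo},\mathcal C^{\rm geo}$ in place of $\mathcal B,\mathcal C$.*

**Proof.** Suppose $D(K)>0$. By Lemma 5.2, every leg on an inner cuff leads to a vertex or to a cuff that is not inner. The total length of the inner cuffs is thus at most the length of the other cuffs plus the sum of the degrees. This proves local finiteness.

Multiply the identity of Theorem 4.2 by $w(H)$, sum over tight maps, and apply Proposition 5.3. A cuff of length $p$ has $p$ cyclic matchings. The factor $\frac12$ compensates for ordering the two inner cuffs. The powers of $R$ in (5.1) convert $T$ into $V$. $\square$

## 6 Rigidity of the recursion

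We now have two recursions for the same series, one from residues and one from geodesics. It remains to prove that their kernels agree.

**Theorem 6.1.** *Let $\mathcal B',\mathcal C'$ be locally finite kernels with values in $\mathcal A$, with $\mathcal C'$ symmetric in $p,q$. Suppose (3.6) holds with these kernels whenever $2g-2+n\ge2$. Then $\mathcal B'=\mathcal B$ and $\mathcal C'=\mathcal C$.*

**Proof.**

*Step 1: reduction to $t=0$.* Fix $\ell_1$, and suppose the kernels differ at this value. Choose a monomial of least total degree occurring in $\mathcal B'-\mathcal B$ or $\mathcal C'-\mathcal C$. Call its coefficients $b(j,q)$ and $e(p,q)$.

The function $e$ is symmetric with finite support, and $b(j,\cdot)$ has finite support for each $j$. Subtracting the two recursions shows that the right-hand side of (3.6) vanishes when the kernels are replaced by $b,e$ and $V$ is replaced by $V^0=V|_{t=0}$.

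Introduce variables $\xi_1,\xi_2,\dots$ and put

$$
Z=\exp\sum_{\rm stable}\frac{N^{2-2g-n}}{n!}\sum_{k_1,\dots,k_n}V^0_{g,n}(k_1,\dots,k_n)\,\xi_{k_1}\cdots\xi_{k_n}.
$$

The vanishing just obtained is equivalent to

$$
\Big(\sum_{j,q}q\,b(j,q)\,\xi_j\,\partial_{\xi_q}+\frac12\sum_{p,q}pq\,e(p,q)\,\partial_{\xi_p}\partial_{\xi_q}\Big)Z=0.
\tag{6.1}
$$

No term of type $(0,3)$ or $(1,1)$ arises here, because $Z$ contains only stable terms.

*Step 2: Gaussian matrices.* At $t=0$ the matrix $X$ is Gaussian and $x=z+z^{-1}$. Define polynomials $Q_k$, for $k\ge1$, by

$$Q_k(z+z^{-1})=z^k+z^{-k}+\delta_{k,2}.$$

The polynomial $Q_k$ has degree $k$, and it has mean zero under the semicircle law on $[-2,2]$. Put $\tau_k=\frac1k\operatorname{Tr}Q_k(X)$.

By (K1) and (3.3), the stable terms of the cumulants of the $\tau_k$ are $N^{2-2g-n}V^0_{g,n}$. Their planar means vanish, and their planar covariances are $\delta_{k,k'}/k$. Hence

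$$
Z=e^{-\sum_k\xi_k^2/2k}\;\mathbb E\big[e^{\sum_k\xi_k\tau_k}\big].
$$

Each cumulant is a finite sum of powers of $N$. So this formula and (6.1) hold for every integer $N\ge1$.

Substitute this formula into (6.1). On the exponential, multiplication by $\xi_j$ acts as $\partial_j=\partial/\partial\tau_j$. Expanding in $\xi$, we obtain

$$
\mathbb E[\mathcal Df]=0\quad\text{for every polynomial } f(\tau_1,\tau_2,\dots),
\qquad
\mathcal D=\sum_{j,k}A_{jk}\partial_j\partial_k+\sum_jv_j\partial_j+F.
\tag{6.2}
$$

Here $A$ is a constant symmetric matrix, and

$$
v_j=\sum_q\big(b(j,q)-e(j,q)\big)\,q\tau_q,
\qquad
F=\frac12\sum_{p,q}e(p,q)\,\big(pq\,\tau_p\tau_q-p\,\delta_{p,q}\big).
$$

None of these coefficients depends on $N$.

*Step 3: matrices of size one.* For $N=1$, the point $\tau$ lies on the curve $\tau_k=Q_k(x)/k$, where $x=\tau_1$ is Gaussian. The polynomials

$$f_j=\tau_j-Q_j(\tau_1)/j,\qquad j\ge2,$$

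vanish on this curve. Put $\pi_j=Q_j'/j$, a polynomial of degree $j-1$.

Apply (6.2) to $f_jf_k\,h(\tau_1)$, where $h$ is an arbitrary polynomial. Only the second-order part of $\mathcal D$ contributes, and we get

$$
A_{jk}-A_{1k}\pi_j(x)-A_{1j}\pi_k(x)+A_{11}\pi_j(x)\pi_k(x)=0 .
$$

Comparing degrees for $j=k$ gives $A_{11}=A_{1j}=0$. The same equation then gives $A=0$.

Now apply (6.2) to $f_j\,h(\tau_1)$. On the curve this gives

$$v_j(x)=\pi_j(x)\,v_1(x).$$

Every $v_j(x)$ is a combination of the $Q_q(x)$, so it has mean zero under the semicircle law. Thus $v_1$ is orthogonal to $\pi_j$ for all $j\ge1$. The $\pi_j$ span all polynomials, so $v_1=0$. Then all $v_j$ vanish, which means $b=e$.

*Step 4: large matrices.* We are left with $\mathbb E[Ff]=0$ for all $f$ and all $N$. Taking $f=F$ shows that $F=0$ almost surely. For large $N$, the finitely many $\tau_k$ occurring in $F$ are algebraically independent. Hence $e=0$, and so $b=0$. This contradicts the choice of the monomial. $\square$

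## 7 What the diagrams count

### 7.1 The kernel

Corollary 5.4 and Theorem 6.1 give $\mathcal B^{\rm geo}=\mathcal B$ and $\mathcal C^{\rm geo}=\mathcal C$. We state this as an enumeration formula.

**Theorem 7.1.** *For strict pairs of pants with boundary lengths $\ell,p,q$ and two inner cuffs,*

$$
\boxed{\;\sum_Kw(K)\,D(K)=R^{\frac{\ell-p-q}2}\,\big[\varphi(\ell-p-q)-\varphi(-\ell-p-q)\big].\;}
$$

*For boundary lengths $\ell,\ell',q$ and one inner cuff, of length $q$, the sum equals $R^{\frac{\ell+\ell'-q}2}\,\mathcal B(\ell,\ell',q)$.*

The first sum depends on $p$ and $q$ only through $p+q$, which is not apparent from its definition.

At any fixed order in $t$, the term $\varphi(-\ell-p-q)$ vanishes for large $\ell$. So the gaps determine $\varphi$, and

$$\varphi(\delta+2)-2\varphi(\delta)+\varphi(\delta-2)=2m_\delta .$$

They therefore determine $M(z)$, and with it the form $(y(z)-y(z^{-1}))\,dx$ that enters the recursion.

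### 7.2 The diagrams

Let $H$ be a tight map with root boundary $\partial_1$. Its **geodesic decomposition** is the following random process.

1. If $H$ is a pair of pants, order its two other boundaries by a fair coin and stop. If $H$ is a one-holed torus, stop.
2. Otherwise choose $P$ with probability $D_P/\ell_1$. Order its two cuffs other than $\partial_1$ as left and right by a fair coin.
3. Cut off the strict pair of pants given by Proposition 5.3.
4. Continue in each remaining component, rooted at its new boundary. If a component has two new boundaries, root it at the left one.

By Theorem 4.2, the probabilities in step 2 sum to one. Each cut has one of the forms (a), (b), (c) of Section 3.3, so the process produces a diagram. Let $\mathbb P_H(G)$ be the probability that it produces $G$.

**Theorem 7.2.** *For every stable $(g,n)$ and every Eynard–Orantin diagram $G$ of that type,*

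$$
\boxed{\;\omega_G=\sum_{H\ \mathrm{tight}}w(H)\,\mathbb P_H(G)\,\prod_{i=1}^n\frac{\ell_i\,dz_i}{R^{\ell_i/2}\,z_i^{\ell_i+1}}\;}
$$

*where $\ell_1,\dots,\ell_n$ are the boundary lengths of $H$.*

**Proof.** Let $V_G^{\rm geo}(\ell_1,\dots,\ell_n)$ be the sum of $R^{-\frac12\sum\ell_i}\,w(H)\,\mathbb P_H(G)$ over tight maps with these boundary lengths. It equals $\frac12V_{0,3}$ in type $(0,3)$, and $V_{1,1}$ in type $(1,1)$.

In the other types, condition on the first cut. Its probability is $D(K)/(2\ell_1)$, which depends only on $K$. The rest of the process depends only on $H'$.

By Proposition 5.3, $V_G^{\rm geo}$ therefore satisfies (3.5) with the kernels $\mathcal B^{\rm geo},\mathcal C^{\rm geo}$. By Theorem 7.1, these kernels are $\mathcal B,\mathcal C$. Lemma 3.1 and induction on $2g-2+n$ give $V^{\rm geo}_G=V_G$. $\square$

**Remark 7.1.** The same proof applies if the lengths of the cuts are prescribed. Each summand of the iterated formula (3.5) counts the maps whose decomposition has those lengths.

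**Remark 7.2.** Every map is obtained uniquely from a tight one by attaching an annulus to each boundary [BGM2]. This operation is the passage from expansions in $z$ to expansions in $x$. Expanded in $x$, the form $\omega_G$ thus counts arbitrary rooted maps, according to the decomposition of their tight part.

## 8 Example: quadrangulations

Take only $t_4$ non-zero. Then $S=0$, $R=1+3t_4R^2$, and

$$M(z)=1-t_4R^2\,(z^2+1+z^{-2}).$$

Define $\lambda=O(t_4)$ by $\lambda+1+\lambda^{-1}=1/(t_4R^2)$. The double points of the spectral curve are at $z^2=\lambda^{\pm1}$. The odd coefficients of $1/M$ vanish, and

$$m_{2k}=\frac{1+\lambda+\lambda^2}{1-\lambda^2}\,\lambda^{|k|}.$$

Write $s=p+q$. For even $\ell-s$, Theorem 7.1 becomes

$$
\sum_Kw(K)D(K)=\frac{R^{(\ell-s)/2}}{2-R}\left[\max(\ell-s,0)+\frac{2\lambda}{1-\lambda^2}\Big(\lambda^{|\ell-s|/2}-\lambda^{(\ell+s)/2}\Big)\right].
$$

The first term in the bracket is the gap of a ribbon graph without inner faces. The correction decays at a rate fixed by $\lambda$. This is the same parameter that governs the distance between two points of a planar quadrangulation [BDG].

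The first orders can be checked by hand.

- For $\ell=s$ the formula gives $2t_4+O(t_4^2)$. This comes from one map, whose vertex joins two legs on $\partial_1$ to one leg on each inner cuff. Its gap is 2.
- For $\ell=s+2$ it gives $2+12t_4+O(t_4^2)$. There is one map without vertices, in which a single edge joins $\partial_1$ to itself. A vertex can be added to it in six strict ways. Two of them put a small loop on that edge, and four cross one of its ends with a neighbouring edge. All these maps have gap 2.

## 9 Conclusion

We have shown that the diagrams of topological recursion for the one-matrix model record how maps decompose along closed geodesics. The decomposition depends only on lengths of shortest curves, and the spectral curve appears when its gaps are summed over pairs of pants. By Theorem 6.1, every other way of removing pairs of pants that leads to a recursion of the form (3.6), with locally finite kernels, has the same generating function.

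**Perspectives and generalizations:**

- A bijective proof of Theorem 7.1 is still missing. Together with Sections 4 and 5, it would prove the recursion without loop equations. The expansion of $1/M$ as a geometric series suggests the labelled chains of Schaeffer's method.
- Multi-cut models and loop models change the kernel $\omega_{0,2}$. The twisting procedure of [ABO] should extend Theorem 7.2 to them.
- For the two-matrix model the natural distance is directed, and we do not know the analogue of Theorem 7.2.
- As $\lambda\to1$, the formula of Section 8 has a scaling limit. It suggests a Mirzakhani–McShane identity for Brownian surfaces.

## Appendix A. Proofs of the cutting statements

**Proof of Lemma 5.1.** In a tight piece, take a path that is homotopic, with fixed ends, to a path running monotonically along a boundary. It is at least as long as that boundary path. Otherwise we could splice it into a high power of the boundary, contradicting $|\gamma^k|=k|\gamma|$.

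Let $\gamma$ lie in a piece. Among shortest curves of $H$ homotopic to $\gamma$, choose $\gamma'$ with the fewest crossings with the cutting curves.

The lifted pieces form a tree, and $\gamma$ fixes one of its vertices. If $\gamma'$ has crossings, the periodic itinerary of its lift must therefore backtrack. So some arc of $\gamma'$ lies in one piece and has both ends on the same lifted cutting curve. By the first paragraph, we can push this arc across the curve without increasing the length. This contradicts the choice of $\gamma'$.

Thus $\gamma'$ lies in a piece. Either it is homotopic to $\gamma$ within the piece containing $\gamma$, or both are homotopic to the same power of a cutting curve. In the second case, tightness on both sides of that curve gives the equality of lengths. $\square$

**Proof of Lemma 5.2.** Let $\rho$ be a simple arc of length zero with both ends on inner cuffs. We first show that $\rho$ is inessential.

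Suppose it is essential. Its double is a closed curve disjoint from the graph $E$ of Section 4.1. By the theorem of de Graaf and Schrijver, no wall crosses the geodesic representative of $\rho$.

After cutting along that representative, $\partial_1$ lies in an annulus whose other boundary consists of sides of $\rho$ and parts of inner cuffs. A wall leaving $\partial_1$ stays in this annulus until it reaches an inner cuff. It therefore lies in the unique class of simple arcs from $\partial_1$ to that cuff.

By Lemma 4.1, all $2|\partial_1|$ ends are then counted in the shadows. This gives $D(K)=0$, a contradiction.

So $\rho$ cuts off a disc. This disc contains no leg, for otherwise $\rho$ would shorten a cuff.

A region containing two segments of inner cuffs would provide an essential arc of length zero, or an inessential one cutting off a leg. So would an edge joining two legs on inner cuffs, by taking an arc that runs alongside it. Both are therefore impossible. $\square$

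**Proof of Proposition 5.3.** Since $2g-2+n\ge2$, the three cuffs of $P$ are pairwise non-homotopic.

*Existence.* Take shortest representatives of the inner cuffs with the fewest crossings. If there is a crossing, there is an embedded monogon or bigon [HS]. Deleting the monogon, or exchanging the two sides of the bigon, removes crossings without increasing the total length. Hence cutting systems exist.

Any cutting system cuts $H$ into tight maps, so $D(K)=D_P$ by Lemma 5.1. Choose a system for which $K$ has the fewest vertices. Then $K$ is strict, since otherwise an inner cuff could be moved inward past a vertex.

*Uniqueness.* Let $\Gamma$ be a cutting system whose pair of pants $K$ is strict. Let $\Gamma'$ be another cutting system, in general position with $\Gamma$, and let $K'$ be its pair of pants.

If the systems cross, they bound a bigon whose interior meets neither of them. Its two sides have equal length, since all the curves are shortest. Pushing $\Gamma'$ across it gives another cutting system with fewer crossings. We can repeat this until the two systems are disjoint.

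Any bigon of this process that lies in $K$ contains no vertex, by strictness. No edge enters and leaves it by the same side, since that side could then be shortened. So the edges cross it from one side to the other. If the process ends with a curve of $\Gamma'$ inside $K$, the same is true of the annulus between that curve and $\Gamma$.

We claim that $\Gamma'\cap K$ initially contains no essential arc. Suppose $\rho$ is one. It remains a subarc of $\Gamma'$ until it lies on a side of a bigon in $K$, or on a final curve in $K$. Its ends move only within their regions.

Lift to the universal cover of $K$. By the preceding paragraph, every region met by $\rho$ touches one fixed lift of a curve of $\Gamma$. But $\rho$ is essential, so the regions containing its two ends touch two different lifts. Some region therefore contains two segments of the inner cuffs. This contradicts Lemma 5.2 and proves the claim.

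All arcs of $\Gamma'\cap K$ are thus inessential. Starting with the innermost, we remove them across bigons without vertices, by isotopies transverse to $H$. Closed components of $\Gamma'$ in $K$ are removed in the same way. We may therefore assume $K\subset K'$.

If $K'$ is also strict, the annuli of $K'\setminus K$ contain no vertex. The two systems then coincide up to transverse isotopy.

*Gluing.* Start from a triple as in the statement, and glue the legs according to the matching.

By Lemma 5.2, no closed loop without a vertex is created. By the same lemma, each region of $K$ is attached to $H'$ along at most one segment, so all regions remain discs. The result is therefore a map.

By Lemma 5.1, this map is tight, the glued curves are shortest, and $D_P=D(K)$. By uniqueness, cutting it returns the original triple.

The two constructions commute with homeomorphisms, so they also respect automorphism groups. $\square$

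## References

[ABCGLW] J. E. Andersen, G. Borot, S. Charbonnier, A. Giacchetto, D. Lewański, C. Wheeler, *On the Kontsevich geometry of the combinatorial Teichmüller space*, arXiv:2010.11806.

[ABO] J. E. Andersen, G. Borot, N. Orantin, *Geometric recursion*, arXiv:1711.04729.

[BDG] J. Bouttier, P. Di Francesco, E. Guitter, *Geodesic distance in planar graphs*, Nucl. Phys. B 663 (2003).

[BGM1] J. Bouttier, E. Guitter, G. Miermont, *Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants*, Ann. H. Lebesgue 5 (2022).

[BGM2] J. Bouttier, E. Guitter, G. Miermont, *Enumeration of maps with tight boundaries and the Zhukovsky transformation*, arXiv:2406.13528.

[BZ] T. Budd, B. Zonneveld, *Topological recursion of the Weil–Petersson volumes of hyperbolic surfaces with tight boundaries*, J. Math. Phys. 65 (2024).

[dGS] M. de Graaf, A. Schrijver, *Decomposition of graphs on surfaces*, J. Combin. Theory Ser. B 70 (1997).

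[E] B. Eynard, *Topological expansion for the 1-Hermitian matrix model correlation functions*, JHEP 11 (2004) 031.

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), math-ph/0702045.

[EO2] B. Eynard, N. Orantin, *Weil–Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models*, arXiv:0705.3600.

[HS] J. Hass, P. Scott, *Intersections of curves on surfaces*, Israel J. Math. 51 (1985).

[LM] F. Labourie, G. McShane, *Cross ratios and identities for higher Teichmüller–Thurston theory*, Duke Math. J. 149 (2009).

[Mc] G. McShane, *Simple geodesics and a series constant over Teichmüller space*, Invent. Math. 132 (1998).

[Mi] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007).

[No] P. Norbury, *Counting lattice points in the moduli space of curves*, Math. Res. Lett. 17 (2010).

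[Ot] J.-P. Otal, *Sur la géométrie symplectique de l'espace des géodésiques d'une variété à courbure négative*, Rev. Mat. Iberoamericana 8 (1992).

[Sc] G. Schaeffer, *Conjugaison d'arbres et cartes combinatoires aléatoires*, PhD thesis, Université Bordeaux I (1998).
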